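\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf Rotationally symmetric $p$-harmonic flows from $D^2$ to $S^2$: a short proof of finite time blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iagar and Moll proved that, for $1<p<2$, the rotationally symmetric $p$-harmonic flow from the disk to the sphere blows up in finite time whenever the boundary angle exceeds the maximum of the stationary profile. We give a short proof, based on the observation that a conformal dilation of the sphere turns this profile into a strict subsolution.
\end{abstract}

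\section{Introduction and main result}

Let $D^2$ be the unit disk, $S^2$ the unit sphere and $1<p<2$. For maps ${\bf u}:D^2\to S^2$, the gradient flow of the energy $\frac1p\int|\nabla{\bf u}|^p$ is the $p$-harmonic flow
\begin{equation}\label{flow}
{\bf u}_t={\rm div}(|\nabla{\bf u}|^{p-2}\nabla{\bf u})+|\nabla{\bf u}|^p{\bf u}.
\end{equation}
It serves as a model for director fields in liquid crystals, ferromagnets and image processing; see \cite{IM2} for references. For rotationally symmetric maps ${\bf u}=(e^{i\theta}\sin h(t,r),\cos h(t,r))$, the Dirichlet problem reads
\begin{equation}\label{eq.h}
\left\{\begin{array}{l}
\displaystyle h_t=F(h):=\frac1r\left(rJ^{\frac{p-2}2}h_r\right)_r-J^{\frac{p-2}2}\,\frac{\sin h\cos h}{r^2},\qquad J:=h_r^2+\frac{\sin^2h}{r^2},\\[2ex]
h(0,r)=h_0(r),\qquad h(t,1)=l:=h_0(1).
\end{array}\right.
\end{equation}

Finite time blow-up for this problem was found by Chang, Ding and Ye \cite{CDY} for $p=2$. The case $p=1$ was treated by Giga and Kuroda \cite{GK} and, with the sharp condition on $l$, by Giacomelli and Moll \cite{GM}. Iagar and Moll \cite{IM2} settled the range $1<p<2$, and our aim is to simplify the proof of their theorem. A related result for the harmonic map flow in dimensions $3$ to $6$ was later obtained by Du \cite{Du}, through intersection comparison.

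We keep the hypotheses of \cite{IM2} on the initial datum:
\begin{equation}\label{data}
\begin{gathered}
h_0,\ h_0/r\in C^2([0,1]),\qquad 0<h_0<\pi\ \hbox{ in }(0,1],\\
h_0(0)=h_0''(0)=0,\qquad h_0'(0)>0,\qquad F(h_0)|_{r=1}=0.
\end{gathered}
\end{equation}

\begin{definition}
A function $h\in C^{1,2}([0,T)\times[0,1])$ is a classical solution if, for $r>0$, one has $J>0$ and \eqref{eq.h} holds at every point.
\end{definition}

Such a solution satisfies $h(t,0)=0$, because $h(\cdot,0)$ is continuous and $F(h)$ is unbounded as $r\to0$ unless $h(t,0)\in\frac\pi2\mathbb Z$.

\medskip

\noindent\textbf{Finite time blow-up.} The critical boundary angle is defined by the following result on steady states, from an earlier paper of Iagar and Moll \cite[Theorems 1 and 2, and Section 4]{IM1}.

\begin{proposition}\label{prop.stat}
The equation $F(h)=0$ has a solution $h_*\in C^\infty((0,\infty))\cap C^1([0,\infty))$ with $h_*(0)=0$ which attains its maximum $H$, and $H\in(\pi/2,\pi)$. Every increasing solution on an interval $(0,\delta]$ with values in $(0,\pi/2)$ equals $h_*(\alpha r)$ for some $\alpha>0$.
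\end{proposition}

\begin{theorem}[Iagar and Moll \cite{IM2}]\label{th.main}
Let $1<p<2$ and let $h_0$ satisfy \eqref{data} with $l\in(H,\pi)$. Then the classical solution of \eqref{eq.h} has a finite maximal existence time $T$. Its derivative blows up at the origin, and only there:
$$
\lim_{t\to T}h_r(t,0)=+\infty,\qquad \sup_{[0,T)\times[0,1]}|rh_r|<\infty .
$$
\end{theorem}

In \cite{IM2}, the finiteness of $T$ is proved by contradiction. A global solution is shown to converge to a steady state, and is then compared near the origin with $\frac{p+4}3\arctan(r/b(t))$. Verifying that this function is a subsolution takes a long appendix of trigonometric inequalities. We need neither the large time analysis nor this subsolution. Our steps are the following.

\smallskip

\noindent(A) We write the equation in the Mercator coordinate $v=\log\tan(h/2)$. In it, conformal dilations of $S^2$ are translations, and their effect on the equation has an evident sign (Section \ref{sec.comp}).

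\noindent(B) We stop $h_*$ at its first critical point $r_0$, dilate it, and let it concentrate:
$$
\tan\frac{\underline h(t,r)}2=e^{\kappa}\tan\frac{h_*(\min\{\lambda(t)r,r_0\})}2,\qquad \lambda'=\e\lambda^{p+1}.
$$
For any $\kappa>0$ and small $\e>0$ this is a subsolution. If $\kappa$ and $\lambda(0)$ are small, it lies below $h$ from time $0$ on. This proves $T<\infty$ (Subsection \ref{sub.finite}).

\noindent(C) To locate the singularity, we apply the maximum principle to $rv_r$ (Section \ref{sec.bound}) and use classical parabolic estimates (Subsection \ref{sub.origin}). This step plays no role in (B).

\smallskip

The formulation in (A) also reduces local existence to textbook results (Section \ref{sec.loc}), so no statement of \cite{IM2} is used. Several tools are borrowed, however. Comparison with a concentrating subsolution goes back to \cite{CDY}. The unknown $\tan(h/2)/r$, the barriers $2\arctan(\lambda r)$, the use of Lunardi's existence theorem and the idea of bounding $rh_r$ by a maximum principle are taken from \cite{GM,IM2}. Raising the space dimension by two is a standard device for equivariant maps, see for instance \cite{BDS}.

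\section{Change of variables and comparison principle}\label{sec.comp}

For $0<h<\pi$ we set
$$
x=\log r,\qquad v=\log\tan\frac h2,\qquad q=v_x=\frac{rh_r}{\sin h},\qquad c=\cos h=-\tanh v,
$$
so that $\sin h=1/\cosh v$. The equation in \eqref{eq.h} takes the form
$$
v_t\sin h=e^{-2x}\left(e^{(2-p)x}(\sin h)^{p-1}(1+q^2)^{\frac{p-2}2}q\right)_x-\mu\,c\sin h,
$$
where $\mu:=r^{-p}(\sin h)^{p-2}(1+q^2)^{\frac{p-2}2}>0$. Since $(\sin h)_x=cq\sin h$, this is
\begin{equation}\label{eq.v}
v_t=\mu\,\big[a(q)q_x+g(q,c)\big],
\end{equation}
with
$$
a(q)=p-1+\frac{2-p}{1+q^2},\qquad g(q,c)=(2-p)q-\big(1-(p-1)q^2\big)c .
$$
The key fact is that, \emph{for $|q|\le1$, the bracket in \eqref{eq.v} strictly increases when a positive constant is added to $v$.}

To deal with the origin, we regard $w:=v-\log r$ as a radial function of $y$ in the unit ball $B\subset\real^4$, with $r=|y|$. Then
$$
q=1+y\cdot\nabla w,\qquad q_x=r^2\Delta w-2(q-1),\qquad \sigma:=\frac{\sin h}r=\frac{2e^w}{1+|y|^2e^{2w}},
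$$
and $1-c=r^2\sigma e^w$. Moreover,
\begin{equation}\label{g}
g(q,c)=(q-1)\big(1+(p-1)q\big)+(1-c)\big(1-(p-1)q^2\big),
\end{equation}
and $1+(p-1)q-2a(q)=(q-1)b(q)$ with $b(q):=p-1+(2-p)\frac{1+q}{1+q^2}$. Hence \eqref{eq.v} becomes
\begin{equation}\label{eq.w}
w_t=G(w):=\big(\sigma^2(1+q^2)\big)^{\frac{p-2}2}\Big[a(q)\Delta w+b(q)|\nabla w|^2+\big(1-(p-1)q^2\big)\sigma e^w\Big].
\end{equation}
No singularity is left. Indeed, \eqref{eq.w} is of the type
\begin{equation}\label{quasi}
w_t=A(y,w,\nabla w)\Delta w+f(y,w,\nabla w),\qquad A>0,\quad A,f\ \hbox{smooth}.
\end{equation}
We recover $h=2\arctan(re^w)$, and in particular $h_r(t,0)=2e^{w(t,0)}$.

By a \emph{strict subsolution} we mean a radial function $z(t,y)$ of class $C^1$, and $C^2$ in $y$, such that $z_t<G(z)$. At each time we allow $z_{rr}$ to jump at one positive radius, where both one-sided values must satisfy the inequality. Strict supersolutions are defined in the same way. For $r>0$ we always compute $G$ from the right-hand side of \eqref{eq.v}.

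\begin{lemma}\label{lem.comp}
Let $U$ be $B$ or a concentric annulus. In $[t_0,t_1]\times\overline U$, let $w\in C^{1,2}$ be a radial solution of \eqref{eq.w} and $z$ a strict subsolution. If $z<w$ on the parabolic boundary, then $z<w$ everywhere. The symmetric statement holds for strict supersolutions.
\end{lemma}

\begin{proof}
At a first contact point we would have $w=z$, $\nabla w=\nabla z$, $\Delta w\ge\Delta z$ and $w_t\le z_t$. This contradicts $w_t=G(w)\ge G(z)>z_t$.
\end{proof}

\section{Local existence and uniqueness}\label{sec.loc}

By \eqref{data}, $w_0:=\log(\tan(h_0/2)/r)$ belongs to $C^2(\overline B)$. On $\partial B$ it satisfies $G(w_0)=0$ and $w_0=v_l:=\log\tan(l/2)$.

\begin{proposition}\label{prop.loc}
Equation \eqref{eq.w} has a radial solution $w\in C^{1,2}([0,T)\times\overline B)$ for some $T>0$, smooth for $t>0$, with $w(0)=w_0$ and $w=v_l$ on $\partial B$. The function $h=2\arctan(re^w)$ is the only classical solution of \eqref{eq.h} on $[0,T)$.
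\end{proposition}

\begin{proof}
We use \cite[Theorem 8.1.1]{Lun}. It concerns Banach spaces $Y\hookrightarrow X$ and a smooth map $\mathcal G:Y\to X$ such that each $\mathcal G'(z)$ is sectorial in $X$, with graph norm equivalent to the norm of $Y$. It states that $z'=\mathcal G(z)$, $z(0)=z_0\in Y$, has a solution in $C([0,\tau];Y)\cap C^1([0,\tau];X)$ for some $\tau>0$, provided $\mathcal G(z_0)$ lies in the closure of $Y$ in $X$.

Let $X$ be the space of radial functions in $C(\overline B)$, let $Y$ consist of those in $C^2(\overline B)$ that vanish on $\partial B$, and take $\mathcal G(z)=G(z+v_l)$, $z_0=w_0-v_l$. The last condition holds because $G(w_0)=0$ on $\partial B$. Each $\mathcal G'(z)$ is a uniformly elliptic operator with continuous coefficients. By \cite[Corollary 3.1.21]{Lun} it is sectorial in $C(\overline B)$, with domain
$$
\Big\{\zeta\in\bigcap_{m<\infty}W^{2,m}(B):\ \Delta\zeta\in C(\overline B),\ \zeta|_{\partial B}=0\Big\}.
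$$
It commutes with rotations, so it is also sectorial in $X$. The radial part of its domain is $Y$, with equivalent norms, because
\begin{equation}\label{radial}
\zeta_r(r)=r\int_0^1s^3(\Delta\zeta)(sr)\,ds,\qquad \zeta_{rr}=\Delta\zeta-\frac{3\zeta_r}r .
\end{equation}
This gives existence, and Schauder theory gives smoothness for $t>0$.

On a compact time interval, two classical solutions yield Lipschitz weak solutions of \eqref{flow}. Their difference ${\bf d}$ vanishes initially and on $\partial D^2$. Since $\xi\mapsto|\xi|^{p-2}\xi$ is strongly monotone on bounded sets, testing with ${\bf d}$ gives
$$
\frac12\frac{d}{dt}\int|{\bf d}|^2+\nu\int|\nabla{\bf d}|^2\le C\int|{\bf d}|\big(|{\bf d}|+|\nabla{\bf d}|\big)
$$
for some $\nu>0$. By the inequalities of Young and Gronwall, ${\bf d}=0$.
\end{proof}

From now on, $T$ denotes the maximal existence time of $w$. We shall prove that $T<\infty$ and $h_r(t,0)\to\infty$ as $t\to T$, so it is the maximal existence time of $h$ as well.

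\section{Bounds on the derivative}\label{sec.bound}

The estimates of this section are needed only to locate the singularity.

\begin{proposition}\label{prop.est}
There are positive constants $M,Q,L,\gamma$ such that, for $0\le t<T$,
\begin{gather}
-M<w<M-2\log r,\label{est0}\\
|rh_r|\le|q|<Q,\label{est1}\\
e^{-\gamma w(t,r)}\ge e^{-\gamma w(t,0)}-Lr^\gamma.\label{est2}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1. Barriers.} Fix $M>\max|w_0|$. Constants are strict subsolutions of \eqref{eq.w}. The function $M-2\log r$ is a strict supersolution for $r>0$, since it has $q=-1$ and $g(-1,c)=-(2-p)(1+c)<0$. As it tends to $+\infty$ at the origin, Lemma \ref{lem.comp} gives \eqref{est0}.

Next, for $K\ge2$, $\eta>0$ and $-1/2\le x\le0$, consider
$$
v^\pm=v_l\pm\big(\eta+\log(1-Kx)\big).
$$
For $v^-$ we have $q\ge1$ and $q_x=q^2$. For such $q$, the inequality $g(q,c)>-(p-1)q^2$ holds at $c=\pm1$, hence for all $c\in[-1,1]$. Since $a>p-1$, the function $v^-$ defines a strict subsolution. Since $g(-q,-c)=-g(q,c)$, the function $v^+$ defines a strict supersolution.

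By concavity, $\log(1-Kx)\ge2|x|\log(1+K/2)$. So for $K$ large, independent of $\eta$, we have $v^-<v<v^+$ at $t=0$, at $x=0$ and, by \eqref{est0}, at $x=-1/2$. Applying Lemma \ref{lem.comp} and letting $\eta\to0$, we find $|q|\le K$ at $r=1$.

\medskip

\noindent\textbf{Step 2. Proof of \eqref{est1}.} We differentiate \eqref{eq.v}, using
$$
c_x=-(1-c^2)q,\qquad \frac{\mu_x}\mu=-p-(2-p)cq-(2-p)\frac{qq_x}{1+q^2}.
$$
The result is
\begin{equation}\label{eq.q}
q_t=\mu\,\big[a(q)q_{xx}+\beta(q,c,q_x)q_x+R(q,c)\big],
\end{equation}
where $\beta$ is continuous on $\real^3$ and
$$
R(q,c)=(1-c^2)\,q\,\big(1-(p-1)q^2\big)-\big(p+(2-p)cq\big)\,g(q,c).
$$
This is a cubic in $q$, with leading coefficient
$$
-(p-1)\big(1-c^2+(2-p)c^2\big)\le-(p-1)(2-p)<0.
$$
We may thus choose $Q>\max\{K,\max|q(0,\cdot)|\}$ such that $qR(q,c)<0$ whenever $|q|=Q$ and $|c|\le1$. Recall that $q=1$ at $r=0$. A first point where $|q|=Q$ would therefore have $t>0$ and $0<r<1$. There $q_x=0$ and $qq_{xx}\le0\le qq_t$, which contradicts \eqref{eq.q}.

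\medskip

\noindent\textbf{Step 3. Proof of \eqref{est2}.} For $\gamma\in(0,1)$, let
$$
Z:=(q-1)e^{-\gamma v}=r^{1-\gamma}w_re^{-\gamma w}.
$$
This function is continuous, vanishes at $r=0$, and is bounded at $t=0$ and at $r=1$. Suppose that, for some $\tau<T$, its maximum over $[0,\tau]\times[0,1]$ is positive and attained elsewhere. At that point $1<q<Q$ and
$$
q_x=\gamma q(q-1),\qquad q_{xx}\le\gamma(2q-1)q_x,\qquad q_t\ge\gamma(q-1)v_t .
$$
We insert these relations and \eqref{eq.v} in \eqref{eq.q}, and divide by $\mu$. This gives
$$
R(q,c)\ge-C_1\gamma(q-1),
$$
where $C_1>1$ depends only on $p$ and $Q$. On the other hand, \eqref{g} shows that $R(q,1)\le-2(q-1)$. Also $1-c=2e^{2v}/(1+e^{2v})\le2e^{\gamma v}$. As $R$ is a polynomial, it follows that
$$
R(q,c)\le-2(q-1)+C_2e^{\gamma v},\qquad C_2=C_2(p,Q).
$$
With $\gamma=1/C_1$, the two inequalities give $Z\le C_2$ at the maximum. Hence $Z\le L$ on $[0,T)\times[0,1]$ for some $L$, and integration in $r$ yields \eqref{est2}.
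\end{proof}

\section{Blow up in finite time}

\subsection{The subsolution. Proof that $T<\infty$}\label{sub.finite}

We first express $h_*$ in the new variables.

\begin{lemma}\label{lem.stat}
After a rescaling of $r$, the function $h_*'$ has a first zero $r_0>0$, and $W:=\log(\tan(h_*/2)/r)$ is of class $C^2$ on $\{|y|\le r_0\}$, with $W(0)=0$. Moreover, $h_*(r_0)\ge\pi/2$, and $q_*:=1+rW'$ satisfies $0\le q_*\le1$ on $[0,r_0]$.
\end{lemma}

\begin{proof}
The equation $G(W)=0$ reads $\Delta W=E(r,W,W')$ with $E$ smooth. Picard iteration in the first formula of \eqref{radial} gives a radial $C^2$ solution near the origin with $W(0)=0$. The angle $2\arctan(re^W)$ is increasing near $0$, so it is a rescaling of $h_*$ by Proposition \ref{prop.stat}. We may assume that it is $h_*$, as this does not change $H$. Since $h_*'(0)>0$ and $h_*$ attains its maximum, $r_0$ exists. On $(0,r_0]$ we have $0<h_*\le H$ and $q_*\ge0$.

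By \eqref{eq.w}, $\Delta W(0)<0$, so $q_*<1$ for small $r>0$. It cannot return to $1$, because there $a(1)(q_*)_x=-(2-p)(1-\cos h_*)<0$. Finally, at $r_0$, equation \eqref{eq.v} gives $\cos h_*=(q_*)_x\le0$.
\end{proof}

\begin{proposition}\label{prop.sub}
Let $V(\rho):=\log\tan\big(\frac12h_*(\min\{\rho,r_0\})\big)$. For each $\kappa>0$ there is $\e>0$ such that, for every $T_*>0$,
$$
z(t,r):=V(\lambda(t)r)+\kappa-\log r,\qquad \lambda(t):=\big(p\e(T_*-t)\big)^{-1/p},
$$
is a strict subsolution in $[0,T_*)\times\overline B$. Its maximum at time $t$ is $z(t,0)=\kappa+\log\lambda(t)$.
\end{proposition}

\begin{proof}
Put $\rho=\lambda r$. For $\rho\le r_0$ we have $z=W(\rho)+\kappa+\log\lambda$. By Lemma \ref{lem.stat}, $z$ has the required regularity and is nonincreasing in $r$. Let $\phi(\rho):=2\arctan e^{V(\rho)+\kappa}$ be the corresponding angle.

Where $\rho\ge r_0$, this angle is a constant in $(\pi/2,\pi)$. Hence $z_t=0<-\mu\cos\phi=G(z)$.

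Where $0<\rho\le r_0$, the functions $q$ and $q_x$ are the same for $\phi$ as for the steady state $h_*$. Therefore the bracket in \eqref{eq.v} equals
\begin{align*}
g(q_*,\cos\phi)-g(q_*,\cos h_*)&=\big(1-(p-1)q_*^2\big)\big(\tanh(V+\kappa)-\tanh V\big)\\
&\ge(2-p)\sinh\kappa\,\sin h_*\,\sin\phi .
\end{align*}
Multiplying by $\mu$, we obtain
$$
G(z)\ge\lambda^p\cdot2^{\frac{p-2}2}(2-p)\sinh\kappa\ \frac{\sin h_*(\rho)}\rho\left(\frac{\sin\phi(\rho)}\rho\right)^{p-1}.
$$
Both quotients extend to positive continuous functions on $[0,r_0]$. So $G(z)\ge2\e\lambda^p$ for some $\e=\e(p,\kappa)>0$, and by continuity this also holds at $\rho=0$. With this choice of $\e$,
$$
z_t=q_*\,\lambda'/\lambda=\e\lambda^pq_*<G(z).\qedhere
$$
\end{proof}

\begin{proof}[Proof that $T<\infty$]
Since $l>H$, we can fix $\kappa>0$ with $\log\tan(H/2)+\kappa<v_l$. Then $z<w$ on $\partial B$. Take $T_*$ so large that $\kappa+\log\lambda(0)<\min w_0$. Then $z<w$ at $t=0$ as well, and Lemma \ref{lem.comp} gives
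$$
w(t,0)>\kappa+\log\lambda(t)\qquad\hbox{for }t<\min\{T,T_*\}.
$$
As $\lambda(t)\to\infty$ when $t\to T_*$, we conclude that $T\le T_*$.
\end{proof}

\subsection{The derivative at the origin. End of the proof of Theorem \ref{th.main}}\label{sub.origin}

We recall two classical estimates for a smooth solution of an equation of type \eqref{quasi} in a bounded cylinder $[t_0,t_1)\times\overline U$, where $U$ is a ball. Here ``interior'' means at a fixed positive distance from the parabolic boundary.

\smallskip

\noindent(E1) If $w$, $A$, $1/A$ and $f/(1+|\nabla w|^2)$ are bounded along the solution, then $w$ is uniformly H\"older continuous in the interior. This is the Krylov--Safonov estimate with quadratic gradient terms; see \cite{LU} or \cite[Chapter XI]{Lie}.

\noindent(E2) If $|w|+|\nabla w|\le N$, then $\nabla w$ satisfies an interior H\"older estimate. Its constants depend only on the geometry, on $N$, and on bounds for $1/A$ and for the $C^1$ norms of $A$ and $f$ on $\overline U\times\{|w|+|\xi|\le N\}$. If, in addition, $w$ is constant on the lateral boundary, then $\nabla w$ is uniformly H\"older continuous in the whole cylinder. See \cite[Chapter VI, \S\S1--2]{LSU}.

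\begin{proof}[End of the proof]
The bound on $rh_r$ is \eqref{est1}. Since $h_r(t,0)=2e^{w(t,0)}$, it remains to prove that $w(t,0)\to\infty$ as $t\to T$. Suppose instead that $w(\tau_n,0)$ is bounded above along a sequence $\tau_n\to T$. We shall extend $w$ beyond $T$.

\medskip

\noindent\textbf{Step 1. $w$ is bounded.} Using \eqref{est2} for small $r$ and \eqref{est0} elsewhere, we find $N$ such that $w(\tau_n,\cdot)<N$ on $\overline B$ for all $n$. Let $\Lambda>0$ exceed $G(k)$ on $\overline B$ for all constants $k\in[N,N+1]$, and fix $n$ with $\Lambda(T-\tau_n)<1$. Then $N+\Lambda(t-\tau_n)$ is a strict supersolution on $[\tau_n,T)$, so $w<N+1$ there. Together with \eqref{est0}, this bounds $w$ on $[0,T)\times\overline B$.

\medskip

\noindent\textbf{Step 2. $\nabla w$ is bounded.} Otherwise there are $t_n\to T$ and $y_n\in\overline B$ such that
$$
m_n:=|\nabla w(t_n,y_n)|=\max_{[0,t_n]\times\overline B}|\nabla w|\to\infty .
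$$
By \eqref{est1}, $m_n|y_n|=|q(t_n,y_n)-1|\le Q+1$. Consider
$$
w_n(s,y):=w\big(t_n+s/m_n^2,\,y/m_n\big),\qquad -1\le s\le0,\quad |y|\le Q+2 .
$$
These functions are uniformly bounded and satisfy $|\nabla w_n|\le1$. They solve \eqref{eq.w}, except that $|y|$ is replaced by $|y|/m_n$ in $\sigma$ and the last term is multiplied by $m_n^{-2}$. By (E2), the gradients $\nabla w_n(0,\cdot)$ are equicontinuous on $\{|y|\le Q+1\}$.

Since $w$ and $q$ are bounded, (E1) applies to $w$. It shows that the oscillation of $w_n(0,\cdot)$ on this ball tends to $0$. Hence $\nabla w_n(0,\cdot)\to0$ uniformly there, which contradicts $|\nabla w_n(0,m_ny_n)|=1$.

\medskip

\noindent\textbf{Step 3. Continuation.} By (E2) and the Schauder estimates, $w$ extends to a solution in $C^{1,2}([0,T]\times\overline B)$. On $\partial B$ we have $G(w(T))=w_t(T)=0$, so Proposition \ref{prop.loc} applies with datum $w(T)$. This contradicts the maximality of $T$.
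\end{proof}

\end{document}
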